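# The entropies of hyperstatistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyperstatistics describes a system of $q$-exponential domains by a hypergeometric Boltzmann factor $B_H$, whose entropic functional was left open. We determine all such functionals, for $B_H$ and for hierarchies of any depth, without assuming that the entropy is a sum over states. A mean energy defined by an analytic escort weight admits an entropy if and only if the weight solves one linear first-order equation. The entropy is then explicit and unique up to an increasing function. The solutions comprise the three known constructions and new two-parameter families, for which we prove a global maximum principle. None of the entropies of $B_H$ is composable, because composability forces a $q$-exponential whatever the escort. For the ordinary mean energy we obtain instead a two-sided pseudo-additivity law. We also show that, for $n>1$, the entropy tends to the nonadditive entropy $S_{1-1/n}$ as $q\to1$, with an optimal relative error bound that is independent of the number of states.

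## 1 Introduction

In Boltzmann-Gibbs (BG) statistical mechanics, the exponential weight follows from maximizing an entropy. The same is true of the $q$-exponential $\exp_q(-x)=[1+(q-1)x]^{1/(1-q)}$ and the entropy $S_q=(1-\sum_ip_i^q)/(q-1)$ [1]. Superstatistics starts from the weight instead, and obtains it by averaging $e^{-\beta E}$ over a fluctuating $\beta$ [2, 3].

Recently, Squillante, Soares, Tsallis and de Souza [4] added a further level, and named the result hyperstatistics. They averaged the factor $\exp_q(-\beta'E)$ of a domain over the $q$-$\gamma$ density, proportional to $\beta'^{\,n-1}\exp_q(-\beta'/b)$, and found

$$
B_H(E)=\frac{{}_2F_1(m,n;2m;1-bE)}{{}_2F_1(m,n;2m;1)},\qquad m=\frac1{q-1}>n>0. \tag{1}
$$

They showed that $B_H\to(1+bE)^{-n}$ for $q\to1$ and identified $S_q$ as the entropy of a single domain. The entropic functional of $B_H$ was left as an open problem. Applications have followed in Refs. [5, 6].

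Three general recipes attach an entropy to a given weight. The first uses the ordinary mean energy [7, 8]. The second, due to Tsallis and Souza [9], uses an escort mean tied to the entropy by an ansatz. Hanel, Thurner and Gell-Mann [10] showed that these are the only two possibilities for entropies of trace form, $\sum_is(p_i)$, cf. the review in Ref. [11]. The third recipe uses the escort of Naudts [12] and is not of trace form [13, 14]. Substituting $B_H$ into one of them therefore does not settle the problem. It leaves open which other functionals exist, and whether one of them has a composition rule, as $S_q$ does.

In the present work we answer both questions. We use Carathéodory's idea that an entropy exists when heat has an integrating factor [15], see also Ref. [16], and treat the escort as the unknown. This gives a complete classification, Eqs. (16) and (18). Before deriving it, we establish the properties of the hierarchy that will be needed for the quantitative results.

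## 2 Mellin transform of the hierarchy: tail, local index, and bounding $q$-exponentials

Let $\gamma_a$ be a random variable with density $x^{a-1}e^{-x}/\Gamma(a)$. All random factors below are independent. Up to scale, a $q$-$\gamma$ or F variable is a ratio of two such variables.

Consider any finite number of $\gamma$, inverse-$\gamma$, $q$-$\gamma$, F or log-normal levels, each setting the scale of the next, the lowest being of $\gamma$ type. Then

$$
B(E)=\langle e^{-\beta E}\rangle,\qquad \beta=b\,e^{\sigma N}\frac{\prod_j\gamma_{a_j}}{\prod_l\gamma_{a'_l}}, \tag{2}
$$

with $N$ a standard Gaussian and $\sigma\ge0$. We call this a *hierarchy*. In Eq. (1) we have $\beta'=bm\gamma_n/\gamma_{m-n}$, and $\exp_q(-\beta'E)$ is the average of $e^{-\beta'E\gamma_m/m}$. Thus $B_H$ is the hierarchy

$$
\beta=b\,\gamma_n\gamma_m/\gamma_{m-n}. \tag{3}
$$

Let $\nu=\min_ja_j$, and let $\mu$ be the number of $j$ with $a_j=\nu$. As for the pure $\gamma$ and inverse-$\gamma$ cascades of Ref. [17], the Mellin transform factorizes. For $0<\mathrm{Re}\,s<\nu$,

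$$
\int_0^\infty E^{s-1}B(E)\,dE=\Gamma(s)\langle\beta^{-s}\rangle=\Gamma(s)\,b^{-s}e^{\sigma^2s^2/2}\prod_j\frac{\Gamma(a_j-s)}{\Gamma(a_j)}\prod_l\frac{\Gamma(a'_l+s)}{\Gamma(a'_l)}. \tag{4}
$$

The right-hand side decays exponentially on vertical lines. Moving the inversion contour across the pole of order $\mu$ at $s=\nu$ gives

$$
B(E)\sim A\,E^{-\nu}(\ln E)^{\mu-1},\qquad E\to\infty,\quad A>0. \tag{5}
$$

For $B_H$ we have $\nu=n$ and $\mu=1$, and the residue gives $A=b^{-n}$. The moments of Eq. (3) are

$$
\langle\beta^{-1}\rangle=\frac{m-n}{b(n-1)(m-1)},\quad \langle\beta\rangle=\frac{bnm}{m-n-1},\quad \frac{\langle\beta^2\rangle}{\langle\beta\rangle^2}=\frac{(n+1)(m+1)(m-n-1)}{nm(m-n-2)}, \tag{6}
$$

for $n>1$, $m-n>1$ and $m-n>2$, respectively. Moments of order at least $m-n$ diverge. Hence $B_H$ is not analytic at $E=0$ and is never a $q$-exponential.

We now use two theorems of Bondesson (Ref. [18], Theorems 5.1.1 and 5.1.2). The class of hyperbolically completely monotone densities, which contains the $\gamma$ and log-normal densities, is closed under products and ratios of independent variables. Every member of it is a generalized gamma convolution. For Eq. (2) this means that

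$$
-\ln B(E)=a E+\int_0^\infty\ln(1+E/t)\,\rho(dt), \tag{7}
$$

with $a\ge0$ and $\rho$ a positive measure. Equation (5) forces $a=0$. As $E\to\infty$, the quantity $-EB'/B$ increases to the total mass of $\rho$, which equals $\nu$, again by Eq. (5).

Let $T=-B/B'$ be the fundamental temperature, cf. Ref. [19], and let $I_j=\int(t+E)^{-j}\rho(dt)$. By the Cauchy-Schwarz inequality,

$$
T=\frac1{I_1},\qquad T'=\frac{I_2}{I_1^2},\qquad T''=\frac{2(I_2^2-I_1I_3)}{I_1^3}\le0. \tag{8}
$$

For a $q$-exponential, $1+T'=q$, so we call $q_{\rm loc}=1+T'=BB''/B'^2$ the local index. Since $T$ is concave and $T/E\to1/\nu$, every hierarchy obeys

$$
\boxed{\;q_{\rm loc}(E)\ \text{is nonincreasing, from}\ \ q_0=\frac{\langle\beta^2\rangle}{\langle\beta\rangle^2}\ \ \text{to}\ \ q_\infty=1+\frac1\nu.\;} \tag{9}
$$

The initial value, which is the index of Beck and Cohen [3], applies when $\langle\beta^2\rangle<\infty$. In that case $T-1/\langle\beta\rangle$ lies between $(q_\infty-1)E$ and $(q_0-1)E$. Integrating $1/T$ yields

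$$
\exp_{q_\infty}(-\langle\beta\rangle E)\le B(E)\le\exp_{q_0}(-\langle\beta\rangle E),\qquad E\ge0. \tag{10}
$$

The limits $E\to\infty$ and $E\to0$ show that neither index can be improved. For $B_H$, Eq. (6) gives $q_0/q_\infty-1=(2m-n-1)/[m(m-n-2)]$. The limit $q\to1$ of Ref. [4] thus becomes an explicit bound at every energy.

## 3 Entropic functionals for hyperstatistics

In this Section, $B$ is any real-analytic bijection from $(0,\infty)$ to $(0,1)$ with $B'<0$, and $\Lambda=B^{-1}$. This covers every average $\langle e^{-\beta E}\rangle$ with $\beta>0$, and hence every hierarchy.

### 3.1 Mean energies that admit an entropy

Let $\Delta_W$ be the set of strictly positive probability vectors on $W\ge2$ states, and let $e_W$ be the uniform one. An *escort* is a real-analytic function $u$ on $(0,1)$ with $u'>0$ and $u(0^+)=0$. It defines the mean energy

$$
U=\sum_iP_iE_i,\qquad P_i=\frac{u(p_i)}{C},\qquad C=\sum_ju(p_j). \tag{11}
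$$

The ordinary mean is $u(p)=p$. The map $p\mapsto P$ is a diffeomorphism of $\Delta_W$. Indeed, its inverse is $p_i=u^{-1}(CP_i)$, where $C$ is the unique, and simple, root of $\sum_iu^{-1}(CP_i)=1$.

The distributions to be derived from an entropy are

$$
p_i=B(\alpha+\lambda E_i),\qquad\lambda>0, \tag{12}
$$

with $\alpha$ fixed by normalization, cf. Refs. [10, 12]. Section 3.4 explains why one cannot divide by a partition function instead.

Put $x_i=\Lambda(p_i)$ and $v=u\circ B$, and choose $V$ with $V'=-v$. Define

$$
D=\sum_ix_iv(x_i),\qquad \bar x=D/C,\qquad M=\sum_iV(x_i), \tag{13}
$$

and the differential form on $\Delta_W$

$$
\omega=\sum_ix_i\,dP_i=d\bar x+\frac{dM}{C}=\frac1C\sum_iu'(p_i)[\Lambda(p_i)-\bar x]\,dp_i. \tag{14}
$$

It vanishes only at $e_W$. In the state (12), $\omega$ is $\lambda$ times the heat $\sum_iE_i\,dP_i$.

We call a permutation-symmetric $C^2$ function $S$ on $\Delta_W$ an *entropy for $(B,u)$* if

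$$
dS=\tau\,\omega\quad\text{with }\tau(p)>0\text{ at every }p\ne e_W. \tag{15}
$$

Every $p$ has the form (12), with $E_i=x_i$. So Eq. (15) says exactly that, for every spectrum, the states (12) satisfy the Lagrange condition for $S$ at fixed $U$ with a positive multiplier. No functional form is imposed on $S$.

Suppose that an entropy exists for some $W\ge5$. From $d(\tau\omega)=0$ we get $\omega\wedge d\omega=0$, while Eq. (14) gives

$$
\omega\wedge d\omega=-C^{-3}\,dD\wedge dC\wedge dM .
$$

In the coordinates $x_i$, with all functions evaluated at $x_i$,

$$
dD=\sum_i(v+x_iv')\,dx_i,\qquad dC=\sum_iv'\,dx_i,\qquad dM=-\sum_iv\,dx_i,
$$

and tangent vectors satisfy $\sum_iB'\,dx_i=0$. Hence the four vectors obtained by evaluating $v$, $v'$, $xv'$ and $B'$ at $x_1,\dots,x_W$ are linearly dependent.

Since $W\ge5$, the point $(x_1,\dots,x_4)$ ranges over an open set. The corresponding $4\times4$ determinant vanishes there and, by analyticity, on all of $(0,\infty)^4$. The four functions themselves are therefore linearly dependent:

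$$
\boxed{\;\ell(x)\,v'(x)+k\,v(x)=c_0B'(x),\qquad \ell(x)=c+\theta x,\;} \tag{16}
$$

with constants $c,\theta,k,c_0$ not all zero.

We rescale the constants so that $k=0$ or $k=1$. If $k=0$, then $c_0\ne0$ and $u'(p)=c_0/\ell(\Lambda(p))$. In this case we take $c_0=1$, so that $\ell>0$ on $(0,\infty)$ and $\theta\ge0$.

### 3.2 The entropies and their uniqueness

Conversely, assume Eq. (16). Multiplying it at $x_i$ by $dx_i$ and summing gives $c\,dC+\theta(dD+dM)=k\,dM$. By Eq. (14), this reads

$$
\ell(\bar x)\,dC+\theta C\,\omega=k\,dM. \tag{17}
$$

There are four cases.

- If $k=0$ and $\theta=0$, then $P=p$ and $\omega=\sum_i\Lambda(p_i)dp_i$ is exact.
- If $k=0$ and $\theta>0$, then $-dC=[\theta C/\ell(\bar x)]\,\omega$.
- If $k=1$ and $\theta\ne1$, substituting $dM=C\omega-C\,d\bar x$ gives $(1-\theta)C\omega=\ell(\bar x)dC+C\,d\bar x$. The right-hand side becomes exact upon multiplication by $C^{\theta-1}$.
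- If $k=1$ and $\theta=1$, the same substitution shows that $K=C\ell(\bar x)$ is constant on $\Delta_W$. Equation (17) becomes $C\omega=dM-K\,dC/C$.

We thus obtain, for every $W$,

$$
\boxed{\;S=\begin{cases}\displaystyle\sum_i\int_{1/2}^{p_i}\Lambda(z)\,dz, & k=0,\ \theta=0,\\[3mm] \displaystyle-\sum_iu(p_i), & k=0,\ \theta>0,\\[3mm] \displaystyle\frac1{1-\theta}\left[\bar x\,C^\theta+c\,\frac{C^\theta-1}{\theta}\right], & k=1,\ \theta\neq1,\\[3mm] M-K\ln C, & k=1,\ \theta=1.\end{cases}\;} \tag{18}
$$

Here $(C^\theta-1)/\theta$ means $\ln C$ at $\theta=0$. In the last two cases the Clausius relation is $dS=C^\theta\omega$. In all four, $\tau$ is smooth and positive on the whole of $\Delta_W$.

To prove uniqueness, it suffices by symmetry to consider ordered vectors, $P_1\ge\dots\ge P_W$. In terms of the partial sums $\Sigma_j=P_1+\dots+P_j$,

$$
\omega=\sum_{j<W}(x_j-x_{j+1})\,d\Sigma_j,\qquad x_j\le x_{j+1}.
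$$

So $S$ increases strictly along any segment of ordered vectors on which all $\Sigma_j$ with $j<W$ decrease strictly.

Take two nonuniform ordered vectors with the same entropy, and join them by a segment $P(t)$. Choose an ordered $P^*$ so close to $(1,0,\dots,0)$ that its partial sums exceed those of every $P(t)$. Along the broken line from $P^*$ through $P(t)$ to $e_W$, the entropy increases strictly. It therefore crosses the common value exactly once, at a point that depends continuously on $t$. Thus the level sets of $S$ are connected in the ordered region.

Any other entropy $\tilde S$ has $d\tilde S$ equal to a positive multiple of $dS$. It is then constant on these level sets and increases with $S$. We conclude:

*For $W\ge5$, an entropy for $(B,u)$ exists if and only if $v=u\circ B$ satisfies Eq. (16). Every such entropy is a strictly increasing function of Eq. (18).*

### 3.3 Global maximum principle

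Assume that $\ell$ does not change sign on $(0,\infty)$. Along a nonconstant straight line $P(t)$ we have $\dot S=\tau f$, where $f=\sum_ix_i\dot P_i$. Put $v_i=v(x_i)$, $w_i=-v'(x_i)>0$ and $\xi_i=\dot x_i$. Since $\ddot P=0$ and $C\dot P_i=-w_i\xi_i-P_i\dot C$,

$$
C\dot f=-\sum_iw_i\xi_i^2+\frac{\dot C\dot M}{C}. \tag{19}
$$

We claim that $\dot f<0$ wherever $f=0$. At such a point Eq. (17) gives $\ell(\bar x)\dot C=k\dot M$. If $k=0$, then $\dot C=0$. If $k=1$ and $\ell\le0$, then $\dot C\dot M=\ell(\bar x)\dot C^2\le0$. In both cases the claim follows.

It remains to treat $k=1$ and $\ell>0$. By Eq. (16), the differences $v_i-\ell(x_i)w_i=c_0B'(x_i)$ all have the same sign. Hence the vector $\eta_i=\min\{v_i,\ell(x_i)w_i\}$ coincides with one of the two vectors in the minimum. Since $\sum_iB'(x_i)\xi_i=0$, either choice gives $\dot M=-\sum_i\eta_i\xi_i$. Therefore

$$
\dot M^2<\sum_i\frac{\eta_i^2}{w_i}\sum_iw_i\xi_i^2\le\sum_iv_i\ell(x_i)\sum_iw_i\xi_i^2=C\ell(\bar x)\sum_iw_i\xi_i^2 .
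$$

The Cauchy-Schwarz inequality is strict here because $\eta_i>0$, whereas the $\xi_i$ take both signs. As $\dot C\dot M=\dot M^2/\ell(\bar x)$, Eq. (19) proves the claim.

Now join the state (12), at $t=0$, to any other state with the same $U$ by a segment in the variables $P$. The energy is constant on it, so $f(0)=0$. A function with negative derivative at each of its zeros cannot return to zero, so $f<0$ for $t>0$. We conclude:

*If $\ell$ does not change sign, the state (12) is the unique global maximizer of Eq. (18) on $\Delta_W$ at fixed $U$.*

### 3.4 Composability

An entropy is composable if $S(p\otimes r)$ depends only on $S(p)$ and $S(r)$. We assume much less. Let $S$ be an entropy for $(B,u)$ on every $\Delta_W$. Suppose that $S(p\otimes e_L)$ is some function of $S(p)$ for each of $L=2,3$ and $W=6,7$.

The differential of $p\mapsto S(p\otimes e_L)$ then vanishes on the level surfaces of $S$, so it is proportional to $\omega$ for $p\neq e_W$. Let $\bar x_L$ be the value of $\bar x$ at $p\otimes e_L$. By the last form of Eq. (14), there are numbers $h_0(p)$ and $h_1(p)$ such that

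$$
u'(z/L)\,[\Lambda(z/L)-\bar x_L]=h_0+h_1\,u'(z)\,[\Lambda(z)-\bar x] \tag{20}
$$

for $z=p_1,\dots,p_W$.

The functions $1$, $u'(z)$, $u'(z)\Lambda(z)$, $u'(z/L)$ and $u'(z/L)\Lambda(z/L)$ span a space of dimension $d\le5<W$. The determinant of a basis evaluated at $p_1,\dots,p_d$ is analytic and not identically zero. It is thus nonzero for a dense set of $p$, and for those $p$, Eq. (20) holds for all $z\in(0,1)$.

Let $p\to e_W$ within this set. The functions $1$ and $u'(z)[\Lambda(z)-\Lambda(1/W)]$ are linearly independent, so $h_0$ and $h_1$ converge. Setting $z=1/W$ shows that the limit of $h_0$ is zero. Hence, for a constant $h_{W,L}\ne0$,

$$
u'(z/L)\left[\Lambda(z/L)-\Lambda\big(\tfrac1{WL}\big)\right]=h_{W,L}\,u'(z)\left[\Lambda(z)-\Lambda\big(\tfrac1W\big)\right]. \tag{21}
$$

Dividing the identity for $W=6$ by the one for $W=7$ eliminates the escort:

$$
\frac{\Lambda(z/L)-\Lambda(\frac1{6L})}{\Lambda(z/L)-\Lambda(\frac1{7L})}=\frac{h_{6,L}}{h_{7,L}}\;\frac{\Lambda(z)-\Lambda(\frac16)}{\Lambda(z)-\Lambda(\frac17)} .
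$$

Since $\Lambda\to\infty$ as $z\to0$, we have $h_{6,L}=h_{7,L}$. Subtracting 1 from both sides and inverting them gives

$$
\Lambda(z/L)=A_L\Lambda(z)+A'_L,\qquad L=2,3, \tag{22}
$$

with constants $A_L\neq0$ and $A'_L$.

Thus $z\Lambda''/\Lambda'$, as a continuous function of $-\ln z$, has the incommensurable periods $\ln2$ and $\ln3$. It is a constant, say $-q'$. Integrating with $\Lambda(1^-)=0$ gives $B(x)=\exp_{q'}(-\beta_0x)$ for some $\beta_0>0$, and $q'\ge1$ because $\Lambda$ is unbounded. Conversely, this factor has the composable entropy $S_{q'}$, with $u=p^{q'}$. We conclude:

*A factor $B$ has a composable entropy, for some escort, if and only if it is a $q$-exponential or an exponential. In particular, no entropy of $B_H$ is composable.*

A similar argument explains the normalization in Eq. (12). Suppose that a function on $\Delta_W$, $W\ge4$, satisfied the Lagrange condition with nonzero multiplier at $p_i=B(E_i)/\sum_jB(E_j)$ for every positive spectrum. The spectra $\Lambda(p_i)$ and $\Lambda(p_i/L)$ both produce $p$. The forms $\sum_i\Lambda(p_i)dP_i$ and $\sum_i\Lambda(p_i/L)dP_i$ would then be proportional. By the determinant argument, $1$, $\Lambda(z)$ and $\Lambda(z/L)$ would be linearly dependent. This is Eq. (22), which fails for $B_H$.

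## 4 Discussions and applications

We now return to the hierarchies of Section 2.

### 4.1 New families of entropic functionals

For any $c\le0$ and $\theta\le0$, define

$$
v(x)=-\int_0^\infty e^{-s}B'(\varphi_s(x))\,ds,\qquad \varphi_s(x)=e^{-\theta s}x+c\,\frac{e^{-\theta s}-1}{\theta}, \tag{23}
$$

with $\varphi_s=x-cs$ at $\theta=0$. This is the Laplace transform of a positive measure on $(0,\infty)$, and it is bounded by $-B'(x)$. Hence $u=v\circ\Lambda$ is an escort.

Since $\partial_s\varphi_s=-\ell(x)\,\partial_x\varphi_s$, integration by parts gives $\ell v'+v=-B'$. The third line of Eq. (18) is therefore an entropy, and the maximum principle of Section 3.3 applies.

The point $c=\theta=0$ is the known pair $v=-B'$, $S=\bar x$ of Refs. [12, 13]. On the line $\theta=0$,

$$
v(x)=\left\langle\frac{\beta e^{-\beta x}}{1+|c|\beta}\right\rangle,\qquad S=\bar x-|c|\ln C .
$$

A second family uses the factor of a single domain as the escort weight. The function $v(x)=\exp_q(-\beta_0x)$ solves Eq. (16) with $k=1$, $c_0=0$ and $\ell=1/\beta_0+(q-1)x>0$. For $q\ne2$, the macroscopic distribution is then the global maximizer of

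$$
S=\frac1{2-q}\left[\bar x\,C^{q-1}+\frac{C^{q-1}-1}{\beta_0(q-1)}\right],\qquad C=\sum_i\exp_q[-\beta_0\Lambda(p_i)]. \tag{24}
$$

For $q=2$ the last line of Eq. (18) applies.

For $B_H$, none of these escorts belongs to the trace-form branch $k=0$. If $v$ solved Eq. (16) with both $k=0$ and $k=1$, then $v/v'$ would be affine. So $B_H'$ would be an affine function times either an exponential or a power of $x+x_0$, with $x_0\ge0$. Such a function is analytic at the origin or, when $x_0=0$, not integrable on $(0,\infty)$. Neither is true of $B_H'$. Different pairs $(c,\theta)$ also give different escorts, since subtracting their equations would give one with $k=0$.

### 4.2 Ordinary mean energy and pseudo-additivity

Let $u(p)=p$. The integral $\int_0^1\Lambda\,dz=\int_0^\infty B\,dE=\langle\beta^{-1}\rangle$ is finite exactly when $\nu>1$.

For $\nu\le1$, the first line of Eq. (18) tends to $-\infty$ on the whole boundary of $\Delta_W$. By uniqueness, any entropy that extends continuously to the boundary is constant there. It then cannot be invariant under adding a state of zero probability.

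For $\nu>1$ we choose the normalization

$$
S_H=\frac1{\langle\beta^{-1}\rangle}\sum_i\int_0^{p_i}\Lambda(z)\,dz-1=\sum_ip_i\,G\!\left(\ln\frac1{p_i}\right). \tag{25}
$$

This is the functional of Refs. [7, 8], written in the form used in Ref. [20]. It is strictly concave because $\Lambda'<0$, it vanishes for a certain outcome, and it ignores states of zero probability. With $\mathcal E(y)=\Lambda(e^{-y})$,

$$
G(y)=\frac1{\langle\beta^{-1}\rangle}\int_0^\infty\mathcal E(y+t)\,e^{-t}dt-1 .
$$

From $B(\mathcal E)=e^{-y}$ we get $\mathcal E'=T(\mathcal E)$ and $(\ln\mathcal E')'=T'(\mathcal E)$. By Eq. (9), the ratio $\mathcal E'(y+t)/\mathcal E'(y)$ is nonincreasing in $y$ and tends to $e^{t/\nu}$. Differentiating $\langle\beta^{-1}\rangle G'(y)=e^y\int_y^\infty\mathcal E'(t)e^{-t}dt$ gives

$$
\frac{G''(y)}{G'(y)}=1-\left[\int_0^\infty\frac{\mathcal E'(y+t)}{\mathcal E'(y)}\,e^{-t}dt\right]^{-1}. \tag{26}
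$$

Hence $G''/G'$ is nonincreasing and tends to $1/\nu$. Also $G(0)=0$ and $G'(0)=1$, and $\mathcal E'(0)=1/\langle\beta\rangle$ gives

$$
\kappa_+:=G''(0)=1-\frac1{\langle\beta\rangle\langle\beta^{-1}\rangle},
$$

with $\kappa_+=1$ if $\langle\beta\rangle=\infty$.

For $y,y'>0$, the quotient $[G(y+y')-G(y')]/G(y)$ is the average of $G'(t+y')/G'(t)$ over $0<t<y$ with weight $G'(t)$. By Eq. (26) it is nonincreasing in $y$, from $G'(y')$ to $e^{y'/\nu}$. Consequently,

$$
\frac{e^{y'/\nu}-1}{G(y')}\le R(y,y'):=\frac{G(y+y')-G(y)-G(y')}{G(y)G(y')}\le\frac{G'(y')-1}{G(y')}. \tag{27}
$$

The symmetric function $R$ is nonincreasing in $y$, and hence also in $y'$. The two bounds are limits of $R$, so they too are nonincreasing in $y'$. The upper one starts at $\kappa_+$. The lower one runs from $1/\nu$ to

$$
\kappa_-:=\lim_{y\to\infty}\frac{e^{y/\nu}}{G(y)} .
$$

Thus $\kappa_-\le R\le\kappa_+$. Set $y=\ln(1/p_i)$ and $y'=\ln(1/r_j)$, multiply by $p_ir_jG(y)G(y')$, and sum. For every hierarchy with $\nu>1$ and all distributions $p$ and $r$, we obtain

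$$
\boxed{\;\kappa_-S_H(p)S_H(r)\le S_H(p\otimes r)-S_H(p)-S_H(r)\le\kappa_+S_H(p)S_H(r).\;} \tag{28}
$$

The range of the lower bound in Eq. (27) also gives $\nu\kappa_-G(y)\le\nu(e^{y/\nu}-1)\le G(y)$. Averaging over $p$,

$$
\nu\kappa_-\,S_H(p)\le S_{1-1/\nu}(p)\le S_H(p). \tag{29}
$$

Uniform distributions with $W\to\infty$ show that $\kappa_-$ is optimal in both Eqs. (28) and (29).

To evaluate it, we invert Eq. (5) and integrate:

$$
S_H(e_W)=G(\ln W)\sim\frac{A^{1/\nu}}{(1-1/\nu)\langle\beta^{-1}\rangle}\,W^{1/\nu}\left(\frac{\ln W}{\nu}\right)^{(\mu-1)/\nu}. \tag{30}
$$

So $\kappa_-=(1-1/\nu)\langle\beta^{-1}\rangle A^{-1/\nu}$ for $\mu=1$, and $\kappa_-=0$ for $\mu>1$. In the classification of Ref. [21], the scaling exponents are $1-1/\nu$ and $(\mu-1)/\nu$. They depend only on the smallest shape parameter $a_j$ and its multiplicity.

### 4.3 The macroscopic factor $B_H$

Let $m>n>1$. The area under $\Lambda$ satisfies

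$$
\int_0^p\Lambda\,dz=\min_{E\ge0}\left[pE+\int_E^\infty B_H(E')\,dE'\right],
$$

with the minimum at $B_H(E)=p$. The derivative of ${}_2F_1(m-1,n-1;2m-1;1-bE)$ is proportional to $B_H$, and this function vanishes at infinity. Equations (6) and (25) then give

$$
\boxed{\;S_H=\sum_i\min_{z\ge0}\left[\frac{(n-1)(m-1)}{m-n}\,p_iz+\frac{{}_2F_1(m-1,n-1;2m-1;1-z)}{{}_2F_1(m-1,n-1;2m-1;1)}\right]-1.\;} \tag{31}
$$

By Section 3.2, this is the only entropy of $B_H$ for the ordinary mean energy, up to an increasing function. The constants in Eq. (28) are

$$
\kappa_-=\frac{m-n}{n(m-1)},\qquad \kappa_+=1-\frac{(n-1)(m-1)\max\{m-n-1,0\}}{nm(m-n)},
$$

and Eq. (29) becomes

$$
\boxed{\;S_{1-1/n}(p)\le S_H(p)\le\frac{m-1}{m-n}\,S_{1-1/n}(p).\;} \tag{32}
$$

For $q\to1$, both $\kappa_\pm$ tend to $1/n$, and the exact pseudo-additivity of $S_{1-1/n}$ is recovered. The supremum of the relative error, over all $W$ and $p$, is exactly $(n-1)/(m-n)$.

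On the line $m=n+\tfrac12$ everything is elementary. The identity ${}_2F_1(n+\tfrac12,n;2n+1;1-z)=[2/(1+\sqrt z)]^{2n}$ gives $B_H=(1+\sqrt{bE})^{-2n}$. Then $b\Lambda=(p^{-1/(2n)}-1)^2$, and Eq. (25) yields

$$
S_H=(2n-1)\,S_{1-1/n}-2(n-1)\,S_{1-1/(2n)} .
$$

As an illustration, take the values $q=1.050$ and $n=4.032$ reported in Ref. [4] for the discharge of a capacitor. The local index falls from $q_0\approx1.40$ to $q_\infty\approx1.25$, so it stays well above the fitted $q$. The composition constants are $\kappa_-\approx0.21$ and $\kappa_+\approx0.33$, and the factor in Eq. (32) is about $1.19$.

## 5 Distinguishing the classification from other approaches

The first two lines of Eq. (18) are the known functionals of Refs. [7–9], and they are the two cases found in Ref. [10]. Uniqueness within the trace-form class is also studied in Ref. [22]. The branch $k=1$ appears once trace form is dropped. It contains the entropy of Ref. [13] as a single point and, for a $q$-exponential with a power escort, escort entropies of the kind studied in Ref. [23]. What is added here is the full branch, the proof that nothing else exists, and its maximum principle.

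Enciso and Tempesta [24] proved, under regularity assumptions, that $S_q$ is the only composable trace-form entropy, and they also treated functions of a single trace. A recent trace-form characterization uses only uniform refinements at two scales [25], as we do. Section 3.4 allows any form of the entropy and any analytic escort, and its conclusion concerns the weight. Table 1 summarizes the comparison.

| Question | Earlier work | Present work |
|---|---|---|
| Entropy in hyperstatistics | Domain level [4] | Every level of any finite hierarchy |
| Admissible escorts | Classified for trace form [10], with examples beyond it [13, 23] | Classified for any form, Eq. (16) |
| Composability | Trace form and functions of a trace [24, 25] | Any form, any analytic escort |
| Composition for $B_H$ | Not addressed in Ref. [4] | No exact law, and the bounds (28) |
| Limit $q\to1$ | Pointwise limit of $B_H$ [4] | Bounds for the weight, Eq. (10), and the entropy, Eq. (32) |

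**Table 1.** Comparison with earlier results.

## 6 Conclusions and outlook

We have solved the problem of the entropic functional of $B_H$ raised in Ref. [4], by listing every analytic escort that admits an entropy and giving that entropy explicitly. The list is larger than trace-form theory allows, yet it contains no composable entropy. Exact composability is thus lost in passing from the domains to the macroscopic level. For the ordinary mean energy, concavity survives and pseudo-additivity holds as a pair of inequalities.

Our results concern finitely many states and analytic escorts. When $\ell$ changes sign we have proved existence and uniqueness of the entropy, but not that the stationary state is a maximum. We also do not claim that $\kappa_+$ is optimal. These two points remain open.

## Methods

All results are analytical. The numbers in Section 4.3 come from substituting published parameters into the formulas. No experiment, fit or simulation was performed.
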